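\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BM}{Brauer--Manin}
\newcommand{\To}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Zero-cycles on products via divisors]
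{Weak approximation for zero-cycles on products: a short proof via divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: 0-cycle, \BM{} obstruction, weak approximation}
\thanks{\textit{MSC 2020}: 14G12 (11G35, 14C25)}

\begin{abstract}
A theorem of Y.~Liang gives weak approximation with \BM{} obstruction for
0-cycles on the product of a curve with finitely many suitable varieties,
starting from the corresponding property of the factors. We give a simpler
proof, in which only divisors on the curve are ever moved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a proper smooth geometrically integral variety over a number
field $k$. Kato and Saito \cite{KS86} and Colliot-Th\'el\`ene \cite{CT95}
predicted that the Brauer group decides which families of local 0-cycles on
$V$ can be approximated by global ones. In its usual form, their conjecture
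asserts the exactness of the complex
$$\varprojlim_n\CH_0(V)/n\To\prod_{v\in\Omega_k}\varprojlim_n\CH_0'(V_{k_v})/n
\To\Hom(\Br(V),\Q/\Z).\leqno(\mathrm{E})$$
A 0-cycle on a product is not determined by its projections, so it is not a
formal matter to pass from two varieties to their product. Y.~Liang
\cite{Lia23} obtained the following result.

\begin{thm*}[Liang]
If two geometrically rationally connected $k$-varieties satisfy the
conjecture over every finite extension of $k$, then so does their product.
\end{thm*}

He deduced it from a more general theorem on $C\times V_1\times\dots\times V_r$,
where $C$ is a curve of any genus and the $V_i$ may be, for instance,
rationally connected varieties or K3 surfaces. That theorem is restated below
as Theorem \ref{main}, and our purpose is to give a simpler proof of it in full
generality. Other work on the subject includes the following.
\begin{itemize}
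\item[-] Wittenberg \cite{Wit12} treated fibrations over curves of arbitrary
genus.
\item[-] Liang \cite{Lia14} and Balestrieri and Newton \cite{BN21} treated
products under hypotheses on rational points.
\item[-] More recently, Izquierdo, Liang and Zhang \cite{ILZ25} compared the
\BM{} sets of 0-cycles of degree $1$ on a product and on its factors, and
Balestrieri \cite{Bal26} transferred the conjecture to symmetric powers and
Weil restrictions.
\end{itemize}

We keep Liang's outline. One finds a closed point $\theta$ of $C$, applies the
hypotheses on the $V_i$ over $k(\theta)$, and multiplies the resulting
0-cycles. The simplification lies in the construction of $\theta$ and of local
points above it, which is where most of the work in \cite{Lia23} is done. Put
$Z=V_1\times\dots\times V_r$. A local 0-cycle on $C\times Z$ with support $T$
is the image of a divisor on the curve $C\times T$, which is geometrically a
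disjoint union of copies of $C$. We move this divisor and leave the map
$T\to Z$ untouched. The construction then becomes a statement about $C$ alone
(Proposition \ref{curve}), which follows from Riemann--Roch, the inverse
function theorem and Hilbert's irreducibility theorem. The following parts of
the original proof are no longer needed:
\begin{itemize}
\item[-] the moving lemmas for 0-cycles in higher dimension, in particular the
relative moving lemma \cite[Lemmes 3.1 and 3.2]{CT00};
\item[-] the symmetric powers of $C\times Z$, and Wittenberg's theorem
\cite[Lemme 1.8]{Wit12} that classes modulo $n$ are locally constant on them
(we need only its elementary case, that of a curve);
\item[-] the finiteness theorem for the Brauer group of a product;
\item[-] the reduction to projective varieties by Chow's lemma and resolution
of singularities, and the induction on the number of factors.
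\end{itemize}

Several of our other devices are borrowed. Working modulo $n$ and correcting
the degree at the end is from \cite[\S 3.2]{Lia13}. Testing orthogonality one
factor at a time is from \cite{BN21}, and the final multiplication is a form of
\cite[Lemma 4.10]{Lia23}. The curve $C\times T$ is an explicit substitute for
the auxiliary curve in \cite{CT00}. Writing 0-cycles on a product as sums of
norms of exterior products is standard (see \cite{RS00}), and so is the
application of Hilbert's theorem to a linear system.

Definitions are fixed in \S\ref{notions}, the theorem is stated in
\S\ref{results}, and \S\ref{proofs} contains its proof.

\section{Terminology and basic notions}\label{notions}

\subsection{Notation}
Throughout, $k$ is a number field, $\Omega_k$ is its set of places, and
$\Gamma_k=\mathrm{Gal}(\bar k/k)$. Finite extensions $K$ and $k'$ of $k$ are
\emph{linearly disjoint} if $K\otimes_kk'$ is a field. We put
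$\Br(V)=\mathrm{H}^2_{\textup{\'et}}(V,\mathbb{G}_m)$, which is a torsion group
when $V$ is smooth. As usual, $\Br_0(V)$ is the image of $\Br(k)$, and
$\Br_1(V)$ is the kernel of $\Br(V)\to\Br(V_{\bar k})$.

Rational equivalence is written $\sim$. For 0-cycles on a variety $Y$, we write
$x\equiv x'\pmod n$ if $x-x'$ lies in $n\CH_0(Y)$. A global cycle occurring in
a local congruence is understood to be base changed. If $Y$ is defined over $F$
and $L/F$ is finite, $\N_{L/F}$ is the push-forward along $Y_L\to Y$. A point of
$Y(L)$ is regarded as a 0-cycle of degree $1$ on $Y_L$. For a $k$-variety $Y$,
a finite extension $K/k$ and $\xi\in\CH_0(Y_K)$, the decomposition
$K\otimes_kk_v=\prod_{w|v}K_w$ gives
\begin{equation}\label{norm}
(\N_{K/k}\,\xi)_{k_v}=\sum_{w|v}\N_{K_w/k_v}(\xi_{K_w}).
\end{equation}
We also use the exterior product
$\CH_0(Y)\times\CH_0(Y')\to\CH_0(Y\times Y')$, see \cite[\S 1.10]{Ful98}. It is
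bilinear, commutes with field extensions, multiplies degrees, and sends
rational points $P,P'$ to $(P,P')$.

\subsection{The \BM{} pairing}
Let $V$ be proper, smooth and geometrically integral over $k$, and let
$b\in\Br(V)$. Evaluation at closed points followed by corestriction defines
homomorphisms $\CH_0(V_{k_v})\to\Br(k_v)$, $z\mapsto b(z)$. They are compatible
with pull-back of $b$ and push-forward of $z$ (see \cite{CTS21}). Since
corestriction preserves local invariants,
\begin{equation}\label{inv}
\inv_v b(\N_{K_w/k_v}P)=\inv_w b(P)\qquad\text{for }P\in V(K_w).
\end{equation}
A family $(z_v)_{v\in\Omega_k}$ of local 0-cycles is \emph{orthogonal} to $b$
if $\sum_v\inv_vb(z_v)=0$. By the reciprocity law, a family of constant degree
is orthogonal to $\Br_0(V)$. The second arrow of (E) is induced by this sum.
There $\CH_0'(V_{k_v})$ means $\CH_0(V_{k_v})$ if $v$ is finite, and its
quotient by the norms from $\bar k_v$ otherwise.

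\subsection{Weak approximation for 0-cycles}
\begin{defn}
Let $\delta\in\Z$. A family $(z_v)_{v\in\Omega_k}$ of local 0-cycles of degree
$\delta$ on $V$ is \emph{approximable} if, for every $n\geq1$ and every finite
$S\subset\Omega_k$, some 0-cycle $z$ of degree $\delta$ on $V$ satisfies
$z\equiv z_v\pmod n$ on $V_{k_v}$ for all $v\in S$. The variety $V$ satisfies
\emph{weak approximation with \BM{} obstruction in degree $\delta$}, or
$(\mathrm{WA}_\delta)$ for short, if every such family that is orthogonal to
$\Br(V)$ is approximable.
\end{defn}

The link with (E) is \cite[Theorem A]{Lia13}: for $V$ geometrically rationally
connected, (E) is exact for $V_K$ for all finite $K/k$ if and only if $V_K$
satisfies $(\mathrm{WA}_1)$ for all finite $K/k$. We use this only in
Corollary \ref{corE}.

\section{The main theorem and its consequences}\label{results}

\begin{thm}[{\cite[Theorem 3.1]{Lia23}}]\label{main}
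Let $\delta\in\Z$, and let $C$ be a proper smooth geometrically integral curve
over $k$ satisfying $(\mathrm{WA}_\delta)$. Let $Z=V_1\times\dots\times V_r$,
where each factor $V$ is a proper smooth geometrically integral $k$-variety
with the following properties.
\begin{enumerate}
\item[(i)] Both $\Br(V_{\bar k})^{\Gamma_k}$ and $\Br_1(V)/\Br_0(V)$ are finite.
\item[(ii)] For each $d\geq1$ there is a finite extension $k'/k$ such that
$$\Br(V)/\Br_0(V)\To\Br(V_K)/\Br_0(V_K)$$
is onto whenever $K/k$ has degree $d$ and is linearly disjoint from $k'$.
\item[(iii)] There is a finite extension $k'/k$ such that $V_K$ satisfies
$(\mathrm{WA}_1)$ whenever $K/k$ is finite and linearly disjoint from $k'$.
\end{enumerate}
Then $C\times Z$ satisfies $(\mathrm{WA}_\delta)$.
\end{thm}

\begin{rem}\label{examples}
Condition (i) implies that $\Br(V)/\Br_0(V)$ is finite, and this is its only
role. Conditions (i) and (ii) hold for geometrically rationally connected
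varieties, by \cite[Proposition 3.1.1]{Lia13} and its proof. They also hold for
K3 surfaces, by \cite[Theorem 1.2]{SZ08} and the proof of
\cite[Theorem 1.2]{Ier21}. Kummer varieties are discussed in \S\ref{kummer}.
\end{rem}

The theorem quoted in the introduction is the second half of the next statement.

\begin{cor}[{cf.\ \cite[Corollary 3.4]{Lia23}}]\label{corE}
If $V_1,\dots,V_r$ satisfy \textup{(i)--(iii)}, then their product $Z$
satisfies $(\mathrm{WA}_\delta)$ for every $\delta$. If the $V_i$ are
geometrically rationally connected and \textup{(E)} is exact for each of them
over every finite extension of $k$, then the same is true of $Z$.
\end{cor}

\begin{proof}
A 0-cycle class on $\PP^1$ is determined by its degree, so $\PP^1$ satisfies
$(\mathrm{WA}_\delta)$. By Theorem \ref{main}, so does $\PP^1\times Z$. Given a
family on $Z$ orthogonal to $\Br(Z)$, place it on $\{0\}\times Z$, approximate
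it on $\PP^1\times Z$, and project back to $Z$. This proves the first claim.

Under the second set of hypotheses, Remark \ref{examples} and
\cite[Theorem A]{Lia13} give (i)--(iii) over every finite extension $K$ of $k$.
Hence every $Z_K$ satisfies $(\mathrm{WA}_1)$. As $Z$ is geometrically
rationally connected, \cite[Theorem A]{Lia13} concludes.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

\subsection{Preliminaries}
We need two classical facts. The first is Hilbert's irreducibility theorem with
weak approximation; see \cite{Eke90}, or \cite[\S 3.3 and Theorem 3.5.3]{Ser08}.

\begin{thm}\label{hilbert}
Let $\rho:I\to\PP^N_k$ be a finite surjective morphism, with $I$ integral and
$N\geq1$. For every finite $S\subset\Omega_k$, the points $t\in\PP^N(k)$ such
that $\rho^{-1}(t)$ is the spectrum of a field are dense in
$\prod_{v\in S}\PP^N(k_v)$.
\end{thm}

\begin{lem}\label{good}
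Let $V$ be proper, smooth and geometrically integral over $k$, and let
$B\subset\Br(V)$ be finite. For all but finitely many $v$, the set $V(k_v)$ is
non-empty, and $b(P)=0$ for all $b\in B$ and all points $P$ of $V$ over finite
extensions of $k_v$.
\end{lem}

\begin{proof}
The first assertion follows from the Lang--Weil estimate and Hensel's lemma.
Away from finitely many places, $B$ extends to a proper model of $V$. A point
$P\in V(L)$ extends to an $\OO_L$-point of this model, and $\Br(\OO_L)=0$.
\end{proof}

\subsection{Divisors on the curve}
In this subsection $C$ is any proper smooth geometrically integral curve over
$k$. Let $g$ be its genus and $J$ its jacobian.

Let $F$ be a completion of $k$, and let $T$ be a finite \'etale $F$-scheme of
degree $m\geq1$. Put $C_T=C\times_kT$ and let $\pi:C_T\to C_F$ be the
projection. Over $\bar F$, the curve $C_T$ is a disjoint union of $m$ copies of
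$C_{\bar F}$. A divisor $D$ on $C_T$ therefore gives divisors
$D^{(1)},\dots,D^{(m)}$ on $C_{\bar F}$, which we call its \emph{conjugates}.
Their sum is $\pi_*D$.

\begin{lem}\label{local}
Let $n\geq1$. Assume that $C(T)\neq\emptyset$ and that every conjugate of $D$
has degree $>2g$. Then the projective space $|\pi_*D|(F)$ has a non-empty open
subset all of whose members are of the form $\pi_*D'$, with $D'$ effective and
$D'\equiv D\pmod n$ on $C_T$.
\end{lem}

\begin{proof}
By Riemann--Roch, the systems $|D^{(j)}|$ have no base points. We can thus
choose, one after another, non-zero sections of the $\OO(D^{(j)})$ whose zero
sets are pairwise disjoint. Such tuples of sections form a non-empty Zariski
open subset of
$$\mathrm{H}^0(C_T,\OO(D))\otimes_F\bar F
=\prod_j\mathrm{H}^0(C_{\bar F},\OO(D^{(j)})).$$
Since $F$ is infinite, this subset meets $\mathrm{H}^0(C_T,\OO(D))$. Replacing
$D$ by a linearly equivalent divisor, we may assume that $D$ is effective and
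that its conjugates have pairwise disjoint supports.

Let $W$ be the $F$-variety of effective divisors on $C_T$ having the same degree
as $D$ on each component. Over $\bar F$, the morphism
$\pi_*:W\to\Sym^{\deg D}C_F$ is the addition map
$$\prod_j\Sym^{\deg D^{(j)}}C_{\bar F}\To\Sym^{\deg D}C_{\bar F}.$$
It is \'etale at $D$, because an infinitesimal deformation of a disjoint union
of divisors is, in a unique way, a union of deformations of the pieces. By the
inverse function theorem, $\pi_*$ maps every neighbourhood of $D$ in $W(F)$
onto a neighbourhood of $\pi_*D$.

It remains to see that the $D'\in W(F)$ with $D'\equiv D\pmod n$ form a
neighbourhood of $D$. As $C(T)\neq\emptyset$, we have $\Pic^0(C_T)=J(T)$. The
map $D'\mapsto[D'-D]$ from $W(F)$ to $J(T)$ is continuous, and $nJ(T)$ is open
in $J(T)$ because multiplication by $n$ on $J$ is \'etale.
\end{proof}

\begin{prop}\label{curve}
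Let $n\geq1$ and let $S\subset\Omega_k$ be finite. For each $v\in S$, let $T_v$
be a finite \'etale $k_v$-scheme of degree $m_v\geq1$ with
$C(T_v)\neq\emptyset$, and let $D_v$ be a divisor on $C_{T_v}$. Put
$m=\prod_{v\in S}m_v$. Suppose that a divisor $y$ on $C$ satisfies
$y\equiv\pi_*D_v\pmod{nm}$ for all $v\in S$.

Then there is an integer $\Delta\equiv\deg y\pmod n$ with the following
property. For every finite extension $k'/k$, there exist
\begin{itemize}
\item[-] a closed point $\theta\in C$ of degree $\Delta$, whose residue field
$K$ is linearly disjoint from $k'$, and
\item[-] a point $t_w\in T_v(K_w)$ for each place $w$ of $K$ above a place
$v\in S$,
\end{itemize}
such that, viewing $\theta$ as a point of $C(K)$, we have for all $v\in S$
$$\sum_{w|v}\N_{K_w/k_v}(\theta,t_w)\equiv D_v\pmod n\quad\text{on }C_{T_v}.$$
\end{prop}

\begin{proof}
Write $y\sim\pi_*D_v+nm\,e_v$ with $e_v$ a divisor on $C_{k_v}$. Take a divisor
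$H$ of large degree on $C$, and replace
$$y\ \text{ by }\ y+nmH,\qquad
D_v\ \text{ by }\ D_v+n\frac{m}{m_v}\,\pi^*(e_v+H).$$
Modulo $n$, neither $\deg y$ nor $D_v$ has changed. Since $\pi_*\pi^*$ is
multiplication by $m_v$, we now have $y\sim\pi_*D_v$. Moreover $y$ and all the
conjugates of the $D_v$ have degree $>2g$. Put $\Delta=\deg y$, and let
$U_v\subset|y|(k_v)$ be the open set given by Lemma \ref{local}.

Now let $k'$ be given. The system $|y|\simeq\PP^{\Delta-g}_k$ has no base
points, so the universal divisor $I\subset C\times|y|$ is a projective bundle
over $C$. Hence $I_{k'}$ is integral. The morphism $I_{k'}\to|y|$ is finite and
surjective, and its fibre over $E\in|y|(k)$ is $E\times_kk'$. By Theorem
\ref{hilbert}, there is a divisor $\theta\in|y|(k)$ lying in every $U_v$ such
that $\theta\times_kk'$ is the spectrum of a field. This means that $\theta$ is
a closed point of degree $\Delta$ whose residue field $K$ is linearly disjoint
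from $k'$.

For $v\in S$ we have $\theta_{k_v}=\pi_*D_v'$, with $D'_v$ effective and
$D_v'\equiv D_v\pmod n$. The divisor $\theta_{k_v}=\coprod_{w|v}\Spec K_w$ has
all its multiplicities equal to $1$. So $D'_v$ consists of exactly one point
above each $\Spec K_w$, with multiplicity $1$ and residue field $K_w$. That
point is $(\theta,t_w)$ for some $t_w\in T_v(K_w)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $X=C\times Z$ and let $f:X\to C$ be the projection. Let
$(z_v)_{v\in\Omega_k}$ be a family of local 0-cycles of degree $\delta$ on $X$,
orthogonal to $\Br(X)$. We wish to approximate it modulo a given $n_0\geq1$ at
a given finite set $S$ of places.

By (i), we can choose a finite set $B_i\subset\Br(V_i)$ of representatives for
$\Br(V_i)/\Br_0(V_i)$. We keep the same names for their pull-backs to $Z$ and
$X$. Fix a closed point $Q\in X$, and a positive multiple $n$ of $n_0\deg Q$
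that kills every element of every $B_i$. Enlarge $S$ so that the conclusions of
Lemma \ref{good} hold for all $(V_i,B_i)$ and all $v\notin S$.

\smallskip\noindent\emph{Step 1: from local cycles to local points over a field $K$.}
For $v\in S$, let $T_v\subset X_{k_v}$ be a non-empty finite reduced subscheme
containing the support of $z_v$. Let $c_v:T_v\to C_{k_v}$ and
$a_v:T_v\to Z_{k_v}$ be its two projections. The inclusion of $T_v$ factors as
$$T_v\xrightarrow{\ (c_v,\,\mathrm{id})\ }C\times_kT_v
\xrightarrow{\ \iota_v=\mathrm{id}\times a_v\ }C\times_kZ_{k_v}=X_{k_v}.$$
Pushing $z_v$ forward by the first arrow gives a divisor $D_v$ on $C_{T_v}$ with
$$\iota_{v*}D_v=z_v\qquad\text{and}\qquad\pi_*D_v=f_*z_v.$$
Let $m=\prod_{v\in S}\deg T_v$. The family $(f_*z_v)_{v\in\Omega_k}$ is
orthogonal to $\Br(C)$. By the hypothesis on $C$, there is a divisor $y$ of
degree $\delta$ on $C$ with $y\equiv\pi_*D_v\pmod{nm}$ for all $v\in S$.

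Proposition \ref{curve} therefore provides an integer
$\Delta\equiv\delta\pmod n$. Choose a finite extension $k'/k$ containing, for
every factor $V_i$, the field in (ii) for $d=\Delta$ and the field in (iii).
The proposition then provides $\theta$, $K$ and the $t_w$. For $w$ above
$v\in S$, put $P_w=a_v(t_w)\in Z(K_w)$. Applying $\iota_{v*}$ to the congruence
of the proposition, we get
\begin{equation}\label{key}
\sum_{w|v}\N_{K_w/k_v}(\theta,P_w)\equiv z_v\pmod n
\quad\text{on }X_{k_v},\text{ for all }v\in S.
\end{equation}
At every other place $w$ of $K$, choose any $P_w\in Z(K_w)$; this is possible
by the choice of $S$. Write $P_w=(P_{1,w},\dots,P_{r,w})$.

\smallskip\noindent\emph{Step 2: approximation on each factor.}
Let $b\in B_i$. For $v\in S$, formulas \eqref{inv} and \eqref{key}, together
with $nb=0$, give
$$\sum_{w|v}\inv_wb(P_{i,w})=\inv_vb(z_v).$$
For $v\notin S$ the same equality holds, because both sides vanish. Summing
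over $v$ shows that $(P_{i,w})_{w\in\Omega_K}$ is orthogonal to $B_i$. By (ii),
the image of $B_i$ and $\Br_0((V_i)_K)$ generate $\Br((V_i)_K)$, so this family
is orthogonal to the whole of $\Br((V_i)_K)$. By (iii), there is a 0-cycle
$\alpha_i$ of degree $1$ on $(V_i)_K$ such that
$\alpha_i\equiv P_{i,w}\pmod n$ for all $w$ above $S$.

\smallskip\noindent\emph{Step 3: product and norm.}
The class $\xi=\theta\times\alpha_1\times\dots\times\alpha_r\in\CH_0(X_K)$ has
degree $1$. By multilinearity, $\xi\equiv(\theta,P_w)\pmod n$ on $X_{K_w}$ for
all $w$ above $S$. By \eqref{norm} and \eqref{key}, the class $\N_{K/k}\,\xi$,
which has degree $\Delta$, is congruent to $z_v$ modulo $n$ for all $v\in S$.
Since $n_0\deg Q$ divides $n$, and $n$ divides $\Delta-\delta$, the class
$$z=\N_{K/k}\,\xi-\frac{\Delta-\delta}{\deg Q}\,Q$$
has degree $\delta$ and satisfies $z\equiv z_v\pmod{n_0}$ for all $v\in S$.
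\qed

\subsection{A remark on Kummer varieties}\label{kummer}
The proof used only two properties of $(z_v)$: its projection to $C$ is
approximable, and it is orthogonal to the sets $B_i$. This also yields the
variant in \cite[\S 4.3]{Lia23}. Fix $c\geq1$ prime to $\delta$. Write
$(\mathrm{WA}^c_\delta)$ for the version of $(\mathrm{WA}_\delta)$ in which
orthogonality is required only for the $c$-primary part of $\Br/\Br_0$.

Let $V$ be a Kummer variety. It satisfies (i) by \cite[Corollary 2.8]{SZ17}.
Moreover, there is a finite extension $k'/k$ such that the map in (ii) is
bijective on $c$-primary parts whenever $K$ is linearly disjoint from $k'$ and
has degree prime to $c$; this is \cite[Lemma 7.1(3)]{BN21}, in the form given
in \cite[Lemma 4.12]{Lia23}.

Suppose that some factors $V_i$ are Kummer varieties satisfying (iii) with
$(\mathrm{WA}^c_1)$ in place of $(\mathrm{WA}_1)$, and that the others satisfy
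(i)--(iii). For each Kummer factor, let $B_i$ represent only the $c$-primary
part of $\Br(V_i)/\Br_0(V_i)$, and take $n$ divisible by $c$. Then
$[K:k]=\Delta\equiv\delta\pmod c$ is prime to $c$, so Step 2 goes through with
$c$-primary parts. Let $c'$ be the least common multiple of $c$ and of the
orders of $\Br(V_i)/\Br_0(V_i)$ for the other factors. We conclude that
$C\times Z$ satisfies $(\mathrm{WA}^{c'}_\delta)$ as soon as $C$ does, for
example when $C=\PP^1$.

\end{document}
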